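\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Wavelet regression under Hadamard self-similarity]{Wavelet regression under Hadamard self-similarity:\\ a short proof of asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Hadamard fractional Brownian motion, every pair of components has a scaling exponent of its own. Wendt, Didier, Combrexelle and Abry proved that the wavelet log-regression estimators of these exponents are jointly asymptotically normal, at rates that vary from pair to pair. We give a short, self-contained proof under weaker hypotheses. Once each component is rescaled by its own exponent, all moments of the sample wavelet spectrum are given by traces of products of covariance blocks. A single operator norm estimate for these blocks then yields the bias, the limiting covariance and the Gaussian limit. The same moment formula gives the expansion of the covariance of the log-spectrum that underlies confidence intervals, with no truncation of the logarithm. The original, truncated expansion follows under a mild proviso, and an example shows that some such proviso is necessary.
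\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scaling and fractal connectivity}

The wavelet variance of a scale invariant signal is close to a power of the scale, and the exponent can be estimated by a linear regression in logarithmic coordinates \cite{AV}. A signal with $m$ components has one such exponent $\alpha_{pq}$ for each pair $p,q$. The pair is called \emph{fractally connected} \cite{ABMB} if
\begin{equation}\label{e:delta}
\delta_{pq}:=\frac{\alpha_{pp}+\alpha_{qq}}{2}-\alpha_{pq}
\end{equation}
is zero. Wendt, Didier, Combrexelle and Abry \cite{WDCA} introduced Hadamard fractional Brownian motion (HfBm) as a Gaussian model in which $\delta_{pq}$ may be positive. Their main theorem \cite[Section~3.3.2]{WDCA} is the joint asymptotic normality of the regression estimators $\widehat\alpha_{pq}$. A companion theorem \cite[Section~4.1]{WDCA} expands the covariance of the truncated log-spectrum. Together, the two results support a test of the hypothesis $\delta_{pq}=0$.

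\subsection{Limit theorems for wavelet spectra}

For one component, asymptotic normality of wavelet estimators was established for fractional Brownian motion (fBm) in \cite{Bardet}, for Gaussian long memory series in \cite{MRT08}, and for linear processes in \cite{RT}. Multivariate results are available for multivariate fBm \cite{AC}, operator fBm \cite{AD} and linear processes \cite{Gannaz}, the last by way of limit theorems for decimated arrays. In these multivariate models the cross-exponents are not free parameters.

For HfBm, the only proof we know of is that of \cite{WDCA}, which follows the scheme of \cite{Bardet,AD}. It obtains the decay of the wavelet covariances by differentiating the spectral integrand and integrating by parts twice. It sums the covariances with the help of Diophantine counting lemmas, and bounds the bias by a separate splitting of the spectral integral. It then bounds the top eigenvalue of the joint covariance matrix of all scales and components, diagonalizes a quadratic form, and applies a limit theorem for weighted chi-square sums. The companion theorem requires an exponential inequality and five more lemmas.

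\subsection{Moments and traces}

We use the method of moments instead. Its tools are classical. Expressing moments of Gaussian quadratic forms by traces of Toeplitz matrices goes back to \cite{GS} and was developed in \cite{FT,Avram} (see \cite{GT} for a review). Normality is deduced from the dominance of paired diagrams, as in \cite{BM}. Our norm estimate is an operator form of the uniform approximation of wavelet spectral densities in \cite[Theorem~1]{MRT07}. It is proved by folding a spectral integral, a device also used for the eigenvalue bound in \cite{WDCA}.

The saving comes from how these tools are combined. We apply the norm estimate to one rectangular block at a time, and also to the \emph{difference} between that block and its scaling limit. It then does the work of the decay, bias and eigenvalue estimates at once. Moreover, the Isserlis expansion, which is needed in any case to find the covariance, proves normality as well.

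\subsection{Goals, contributions and outline}

After recalling the model (Section~\ref{s:model}), we proceed in three steps. First, we show that the moments of the sample wavelet spectrum obey the Gaussian pairing rule up to an explicit error (Section~\ref{s:spectrum}). Second, we deduce the main theorem of \cite{WDCA}, with no differentiability assumption on the spectrum and for a wider range of scales (Section~\ref{s:estim}). Third, we derive the covariance expansion from the same moment formula (Section~\ref{s:CI}). Proofs are collected in the Appendix. Parts \ref{a:spectrum} and \ref{a:estim} contain the whole proof of the main theorem.

\section{Hadamard fractional Brownian motion}\label{s:model}

\begin{definition}\label{d:HfBm}
In this paper, an HfBm is a centered Gaussian process $\{B(t)\}_{t\in\R}$ in $\R^m$ with
\begin{equation}\label{e:model}
\E[B_p(s)B_q(t)]=c_{pq}\int_\R (e^{isx}-1)(e^{-itx}-1)\,|x|^{-2h_{pq}-1}g_{pq}(x)\,dx .
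\end{equation}
Here $c_{pq}$, $h_{pq}$ and $g_{pq}$ are real and symmetric in $p,q$, and $h_{pq}\in[h_{\min},h_{\max}]\subset(0,1)$. The functions $g_{pq}$ are bounded and measurable, and for some $0<\varpi\le 2+2h_{\min}$,
\begin{equation}\label{e:g}
|g_{pq}(x)-1|\le C|x|^{\varpi}
\end{equation}
near the origin.
\end{definition}

Since $g_{pq}$ is bounded, \eqref{e:g} holds on all of $\R$ with a larger constant. We put $h_p=h_{pp}$ and $\alpha_{pq}=2h_{pq}$, so that $\delta_{pq}=h_p+h_q-2h_{pq}$. As in both theorems of \cite{WDCA}, we assume throughout that $c_{pq}\neq0$ for all $p,q$.

\begin{remark}
In the notation of \cite{WDCA}, $c_{pq}=\rho_{pq}\sigma_p\sigma_q$ and $\varpi=\varpi_0$. That paper also requires $\varpi>2h_{\max}$ and bounds on two derivatives of $g_{pq}$. Every process considered there thus satisfies Definition~\ref{d:HfBm}.
\end{remark}

\section{Wavelet-based analysis}

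\subsection{Wavelet transform}

The following assumptions are in force from now on. They are part of those made in \cite{WDCA}. We write $\widehat\psi(x)=\int e^{itx}\psi(t)\,dt$.

\medskip
\noindent{\sc Assumption $(W1)$}: $\psi$ is real and compactly supported, $\int\psi^2(t)\,dt=1$, and $\int\psi(t)\,dt=\int t\psi(t)\,dt=0$.

\smallskip
\noindent{\sc Assumption $(W2)$}: $|\widehat\psi(x)|\le C(1+|x|)^{-\beta}$ for some $\beta>1$.

\medskip
\noindent By $(W1)$, $|\widehat\psi(x)|\le Cx^2$. The $L^1$-normalized wavelet coefficient of $B_p$ at scale $s$ and shift $k$ is the mean square integral
$$
d_p(s,k)=\int_\R\psi(t)\,B_p\big(s(t+k)\big)\,dt .
$$

\subsection{Wavelet spectrum}\label{s:spectrum}

For a sample of size $n$, we use the scales $a2^j$, where $j$ runs over a fixed range of octaves $j_1,\dots,j_2\in\mathbb N$ and $a=a(n)\ge1$. Set
$$
\nu=\frac na,\qquad n_j=\lfloor 2^{-j}\nu\rfloor,\qquad \eps_{pq}=\frac{a^{\delta_{pq}}}{\sqrt\nu}.
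$$
We assume throughout that, as $n\to\infty$,
\begin{equation}\label{e:scales}
\max_{p,q}\eps_{pq}\to0,\qquad \sqrt\nu\,a^{-\varpi}\to0 .
\end{equation}
Since $\delta_{pp}=0$, this forces $\nu\to\infty$ and then $a\to\infty$. All statements concern large $n$, and constants never depend on $n$.

\begin{remark}
The condition imposed in \cite{WDCA} is that $a$ is dyadic and
\begin{equation}\label{e:oldscales}
\frac{a^{4(h_{\max}-h_{\min})+1}}{n}+\frac{n}{a^{1+2\varpi}}\to0 .
\end{equation}
It implies \eqref{e:scales}, because $\delta_{pq}\le2(h_{\max}-h_{\min})$.
\end{remark}

\begin{definition}
Let $X^j_p=a^{-h_p}\big(d_p(a2^j,k)\big)_{k=1,\dots,n_j}\in\R^{n_j}$. The sample wavelet spectrum and its normalized fluctuation are
\begin{equation}\label{e:ST}
S^j_{pq}=\frac1{n_j}\sum_{k=1}^{n_j}d_p(a2^j,k)\,d_q(a2^j,k),\qquad
T^j_{pq}=\frac{\langle X^j_p,X^j_q\rangle-\E\langle X^j_p,X^j_q\rangle}{\sqrt{n_j}} .
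\end{equation}
\end{definition}

The limits are expressed through the real-valued functions
\begin{equation}\label{e:Phi}
\Phi^{jj'}_{pq}(z)=\int_\R e^{izx}u^{jj'}_{pq}(x)\,dx,\qquad
u^{jj'}_{pq}(x)=c_{pq}|x|^{-2h_{pq}-1}\widehat\psi(2^jx)\overline{\widehat\psi(2^{j'}x)},
\end{equation}
and the $n_j\times n_{j'}$ matrices $R^{jj'}_{pq}=\big(\Phi^{jj'}_{pq}(2^jk-2^{j'}k')\big)_{k,k'}$. A change of variable gives
\begin{equation}\label{e:Phi0}
\Phi^{jj}_{pq}(0)=2^{j\alpha_{pq}}\,c_{pq}\int_\R|x|^{-2h_{pq}-1}|\widehat\psi(x)|^2dx\neq0 .
\end{equation}
We also write
\begin{align*}
P^{jj'}_n(pp',qq')&=\frac1{\sqrt{n_jn_{j'}}}\sum_{k=1}^{n_j}\sum_{k'=1}^{n_{j'}}\big(\Phi^{jj'}_{pp'}\Phi^{jj'}_{qq'}\big)(2^jk-2^{j'}k'),\\
P^{jj'}(pp',qq')&=2^{-|j-j'|/2}\sum_{z\in2^{\min\{j,j'\}}\Z}\big(\Phi^{jj'}_{pp'}\Phi^{jj'}_{qq'}\big)(z).
\end{align*}
Finally, $G$ is the matrix indexed by the triples $(j,p,q)$, $p\le q$, with entries
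\begin{equation}\label{e:G}
G^{jj'}(pq,p'q')=\frac{1_{\{\delta_{pp'}=\delta_{qq'}=0\}}P^{jj'}(pp',qq')+1_{\{\delta_{pq'}=\delta_{qp'}=0\}}P^{jj'}(pq',qp')}{\Phi^{jj}_{pq}(0)\,\Phi^{j'j'}_{p'q'}(0)} .
\end{equation}
As $\gcd(2^j,2^{j'})=2^{\min\{j,j'\}}$, this is the matrix $G$ of \cite{WDCA}.

The first statement of the next proposition is our only estimate on the model. The other three follow from it.

\begin{proposition}\label{p:main}
Let $B$ be an HfBm. As $n\to\infty$, the following hold.
\begin{itemize}
\item[$(i)$] In operator norm,
\begin{equation}\label{e:blocks}
R^{jj'}_{pq}=O(1),\qquad \E\big[X^j_p(X^{j'}_q)^*\big]=a^{-\delta_{pq}}\big(R^{jj'}_{pq}+O(a^{-\varpi})\big).
\end{equation}
Moreover, $\Phi^{jj'}_{pq}\in\ell^2(\Z)$ and $\delta_{pq}\ge0$.
\item[$(ii)$] Let $T_1,\dots,T_\ell$ be any fixed list of the variables $T^j_{pq}$, repetitions allowed. Then
\begin{equation}\label{e:wick}
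\E[T_1\cdots T_\ell]=\sum_{\pi}\prod_{\{i,i'\}\in\pi}\E[T_iT_{i'}]+O(\nu^{-1/2}),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,\ell\}$ into pairs (there are none if $\ell$ is odd).
\item[$(iii)$] We have $P^{jj'}_n\to P^{jj'}$, and
\begin{equation}\label{e:covT}
\begin{split}
\E\big[T^j_{pq}T^{j'}_{p'q'}\big]={}&a^{-\delta_{pp'}-\delta_{qq'}}\big(P^{jj'}_n(pp',qq')+O(a^{-\varpi})\big)\\
&+a^{-\delta_{pq'}-\delta_{qp'}}\big(P^{jj'}_n(pq',qp')+O(a^{-\varpi})\big).
\end{split}
\end{equation}
\item[$(iv)$] The vector $\big(T^j_{pq}/\Phi^{jj}_{pq}(0)\big)_{j,\,p\le q}$ converges to $\mathcal N(0,G)$, in distribution and with all moments.
\end{itemize}
\end{proposition}

\subsection{Estimation of the scaling exponents}\label{s:estim}

Fix weights with $\sum_jw_j=0$ and $\sum_jjw_j=1$, and let
$$
\widehat\alpha_{pq}=\sum_{j=j_1}^{j_2}w_j\log_2|S^j_{pq}| .
$$
We can now state the main theorem of \cite{WDCA}, under the present weaker hypotheses.

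\begin{theorem}\label{t:main}
Let $B$ be an HfBm with all $c_{pq}\ne0$, and assume \eqref{e:scales}. Then
\begin{equation}\label{e:main}
\Big(\frac{\sqrt n}{a^{\delta_{pq}+1/2}}\,(\widehat\alpha_{pq}-\alpha_{pq})\Big)_{1\le p\le q\le m}\stackrel d\longrightarrow\mathcal N(0,MGM^*),
\end{equation}
where $M=(\log_2e)\big(2^{j_1/2}w_{j_1}I,\dots,2^{j_2/2}w_{j_2}I\big)$ and $I$ is the identity matrix of order $m(m+1)/2$.
\end{theorem}

\begin{remark}
In \cite{WDCA}, $M$ is defined in the appendix, where $\log$ stands for $\log_2$ and the factor $\log_2e$ is left out. With base $2$ logarithms the factor must be present.
\end{remark}

\section{Confidence intervals}\label{s:CI}

Confidence intervals for $\alpha_{pq}$ and $\delta_{pq}$ are computed in \cite{WDCA} from the covariances of the variables $\log_2|S^j_{pq}|$. For $p\neq q$, the quadratic form $S^j_{pq}$ can change sign. The logarithm is therefore truncated there according to the size of
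$$
W^j_{pq}=S^j_{pq}/\E S^j_{pq}.
$$
The next theorem shows that the expansion holds without truncation, and then recovers the truncated version.

\begin{theorem}\label{t:cov}
Under the hypotheses of Theorem~\ref{t:main}, fix $p,q,p',q'$ and let $\eps=\max\{\eps_{pq},\eps_{p'q'}\}$.
\begin{itemize}
\item[$(i)$] With $\E[T^j_{pq}T^{j'}_{p'q'}]$ given by \eqref{e:covT},
\begin{equation}\label{e:covlog}
\Cov\big[\log_2|S^j_{pq}|,\log_2|S^{j'}_{p'q'}|\big]
=\frac{(\log_2e)^2\,a^{\delta_{pq}+\delta_{p'q'}}\,\E\big[T^j_{pq}T^{j'}_{p'q'}\big]}{\sqrt{n_jn_{j'}}\;\Phi^{jj}_{pq}(0)\,\Phi^{j'j'}_{p'q'}(0)\,\big(1+O(a^{-\varpi})\big)}+O(\eps^4).
\end{equation}
\item[$(ii)$] Suppose also that
\begin{equation}\label{e:proviso}
\eps^K\ln a=O(1)\quad\text{for some }K>0 .
\end{equation}
Then \eqref{e:covlog} remains true, uniformly in $0\le r\le1/2$, when the two logarithms are multiplied by $1_{\{|W^j_{pq}|>r\}}$ and $1_{\{|W^{j'}_{p'q'}|>r\}}$, respectively.
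\end{itemize}
\end{theorem}

\begin{remark}
Substituting \eqref{e:covT} into \eqref{e:covlog} gives the expansion of \cite[Section~4.1]{WDCA}, since
$$
\delta_{pq}+\delta_{p'q'}-\delta_{pp'}-\delta_{qq'}=2(h_{pp'}+h_{qq'})-2(h_{pq}+h_{p'q'}),\qquad
\eps^4\le\Big(\frac{a^{4(h_{\max}-h_{\min})}}{\nu}\Big)^2 .
$$
The errors attached to $P^{jj'}_n$ are $o(1)$ there and $O(a^{-\varpi})$ here.
\end{remark}

\begin{remark}
Condition \eqref{e:proviso} holds whenever $a$ is of the order of a power of $n$. It also follows from \eqref{e:oldscales} if $\gamma:=2(h_{\max}-h_{\min})-\max\{\delta_{pq},\delta_{p'q'}\}$ is positive, because then $\eps=o(a^{-\gamma})$. Thus $(ii)$ covers all the cases in \cite{WDCA}, except when $\gamma=0$ and $\eps$ tends to zero extremely slowly. In that situation the truncated expansion can be false, as the following example shows.
\end{remark}

\begin{example}
Let $B$ be a fBm, so that $m=1$, $g_{11}\equiv1$, $h_{\min}=h_{\max}=h$ and $\varpi=2$. Take $j=j'$ and $r=1/n_j$, a threshold allowed in \cite{WDCA}. By self-similarity, the law of $W=W^j_{11}$ depends on $n$ only through $n_j$, and
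$$
\ln S^j_{11}\,1_{\{W>r\}}=\ln W\,1_{\{W>r\}}+\big(2h\ln a+\ln\Phi^{jj}_{11}(0)\big)1_{\{W>r\}} .
$$
The first term is bounded in $L^2$ by Lemma~\ref{l:log} below. The law of $W$ has support $[0,\infty)$, so the indicator has a variance $v(n_j)>0$. Choose dyadic $a$ with $n/a\to\infty$ so slowly that \eqref{e:oldscales} holds and $v(n_j)\ln^2a\to\infty$. The variance of the truncated logarithm then diverges, whereas the right-hand side of \eqref{e:covlog} tends to zero.
\end{example}

\section{Conclusion}

The asymptotic theory of wavelet regression for HfBm rests on the block estimate \eqref{e:blocks}. The trace of one block gives the bias, and traces of products of two give the covariance. Traces of longer products are negligible, which gives normality. Departures from fractal connectivity enter only through the scalar factors $a^{-\delta_{pq}}\le1$, and so need no separate treatment.

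\begin{thebibliography}{99}

\bibitem{AD} P. Abry and G. Didier. Wavelet estimation for operator fractional Brownian motion. \emph{Bernoulli}, 24:895--928, 2018.

\bibitem{AV} P. Abry and D. Veitch. Wavelet analysis of long-range-dependent traffic. \emph{IEEE Trans. Inform. Theory}, 44:2--15, 1998.

\bibitem{ABMB} S. Achard, D. S. Bassett, A. Meyer-Lindenberg, and E. Bullmore. Fractal connectivity of long-memory networks. \emph{Phys. Rev. E}, 77:036104, 2008.

\bibitem{AC} P.-O. Amblard and J.-F. Coeurjolly. Identification of the multivariate fractional Brownian motion. \emph{IEEE Trans. Signal Process.}, 59:5152--5168, 2011.

\bibitem{Avram} F. Avram. On bilinear forms in Gaussian random variables and Toeplitz matrices. \emph{Probab. Theory Related Fields}, 79:37--45, 1988.

\bibitem{Bardet} J.-M. Bardet. Statistical study of the wavelet analysis of fractional Brownian motion. \emph{IEEE Trans. Inform. Theory}, 48:991--999, 2002.

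\bibitem{Bill} P. Billingsley. \emph{Probability and Measure}. Wiley, third edition, 1995.

\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.}, 13:425--441, 1983.

\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, 8:233--248, 2001.

\bibitem{FT} R. Fox and M. S. Taqqu. Central limit theorems for quadratic forms in random variables having long-range dependence. \emph{Probab. Theory Related Fields}, 74:213--240, 1987.

\bibitem{Gannaz} I. Gannaz. Asymptotic normality of wavelet covariances and multivariate wavelet Whittle estimators. arXiv:2012.09436.

\bibitem{GT} M. S. Ginovyan and M. S. Taqqu. A survey on limit theorems for Toeplitz type quadratic functionals of stationary processes and applications. arXiv:2102.00343.

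\bibitem{GS} U. Grenander and G. Szeg\H{o}. \emph{Toeplitz Forms and Their Applications}. University of California Press, 1958.

\bibitem{Iss} L. Isserlis. On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables. \emph{Biometrika}, 12:134--139, 1918.

\bibitem{MRT07} E. Moulines, F. Roueff, and M. S. Taqqu. On the spectral density of the wavelet coefficients of long memory time series with application to the log-regression estimation of the memory parameter. \emph{J. Time Ser. Anal.}, 28:155--187, 2007. arXiv:math/0512635.

\bibitem{MRT08} E. Moulines, F. Roueff, and M. S. Taqqu. A wavelet Whittle estimator of the memory parameter of a nonstationary Gaussian time series. \emph{Ann. Statist.}, 36:1925--1956, 2008.

\bibitem{RT} F. Roueff and M. S. Taqqu. Asymptotic normality of wavelet estimators of the memory parameter for linear processes. arXiv:0805.0778.

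\bibitem{WDCA} H. Wendt, G. Didier, S. Combrexelle, and P. Abry. Multivariate Hadamard self-similarity: testing fractal connectivity. arXiv:1701.04366, 2017.

\end{thebibliography}

\appendix

\vspace{5mm}
\noindent\textbf{Appendix: proofs}

\medskip
Parts \ref{a:spectrum}, \ref{a:estim} and \ref{a:CI} prove Proposition~\ref{p:main}, Theorem~\ref{t:main} and Theorem~\ref{t:cov}, in that order. We use two textbook facts.
\begin{itemize}
\item \emph{Isserlis' formula} \cite{Iss}. The expectation of a product of centered, jointly Gaussian variables is the sum, over all matchings of the factors into pairs, of the products of the covariances of the pairs.
\item \emph{The method of moments} \cite[Theorems 29.4 and 30.2]{Bill}. If all mixed moments of a sequence of random vectors converge to those of a Gaussian vector, possibly degenerate, then the sequence converges to that vector in distribution.
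\end{itemize}

\section{Section \ref{s:spectrum}}\label{a:spectrum}

\noindent{\sc Proof of Proposition~\ref{p:main}}: We begin with $(i)$. Write $u=u^{jj'}_{pq}$. Insert \eqref{e:model} into the covariance of two wavelet coefficients. Fubini's theorem applies, since $\psi$ has compact support, $|e^{itx}-1|\le\min\{2,|tx|\}$ and $0<h_{pq}<1$. Using $\int\psi=0$ and replacing $x$ by $x/a$, we obtain
\begin{equation}\label{e:entry}
\E\big[X^j_p(X^{j'}_q)^*\big]_{kk'}=a^{-\delta_{pq}}\int_\R e^{i(2^jk-2^{j'}k')x}\,u(x)\,g_{pq}(x/a)\,dx .
\end{equation}
Let $f(x)$ be either $u(x)$ or $a^{\varpi}u(x)\big(g_{pq}(x/a)-1\big)$. By \eqref{e:g}, $|f(x)|\le C(1+|x|^\varpi)|u(x)|$. This is at most $C|x|^{3-2h_{pq}}$ for $|x|\le1$, and at most $C|x|^{\varpi-2h_{pq}-1-2\beta}$ for $|x|\ge1$. Since $\varpi\le2+2h_{pq}$, it follows that
$$
|f(x)|\le C(1+|x|)^{1-2\beta},\qquad\text{where }1-2\beta<-1 .
$$
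Let $v,v'$ be finitely supported real sequences on $\Z$. On each interval $I_l=[2\pi l,2\pi(l+1)]$, apply the Cauchy--Schwarz inequality and Parseval's identity to $\sum_sv_se^{isx}$ and $\sum_tv'_te^{-itx}$. This gives
$$
\Big|\sum_{s,t\in\Z}v_sv'_t\int_\R e^{i(s-t)x}f(x)\,dx\Big|\le2\pi\|v\|\|v'\|\sum_{l\in\Z}\sup_{I_l}|f|\le C\|v\|\|v'\| .
$$
So the Toeplitz matrix $\big(\int e^{i(s-t)x}f(x)\,dx\big)_{s,t\in\Z}$ has norm at most $C$ on $\ell^2(\Z)$. The same is true of its submatrix with rows $s=2^jk$ and columns $t=2^{j'}k'$. By \eqref{e:entry}, the two choices of $f$ give the two relations in \eqref{e:blocks}.

For $f=u$, the column $t=0$ of the Toeplitz matrix is $\Phi^{jj'}_{pq}$, which therefore lies in $\ell^2(\Z)$. By \eqref{e:blocks}, the first coordinates of $X^j_p$ and $X^j_q$ have bounded variances and have covariance $a^{-\delta_{pq}}(\Phi^{jj}_{pq}(0)+o(1))$. In view of \eqref{e:Phi0}, this forces $\delta_{pq}\ge0$. In particular, all the blocks $\E[X^j_p(X^{j'}_q)^*]$ have norm $O(1)$.

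\medskip
For $(ii)$, write
$$
T_i=N_i^{-1/2}\sum_{k_i=1}^{N_i}\Big(Y_i(k_i)Y'_i(k_i)-\E\big[Y_i(k_i)Y'_i(k_i)\big]\Big),
$$
where $Y_i,Y'_i$ are two of the vectors $X^j_p$ and $N_i\asymp\nu$ is their common length. Multiply out, and apply Isserlis' formula for fixed $k_1,\dots,k_\ell$. Because of the centering, a matching of the $2\ell$ factors that joins $Y_i$ to $Y'_i$ for exactly $s\geq1$ values of $i$ receives the coefficient $(1-1)^s=0$. Each remaining matching has coefficient $1$. It defines a multigraph on $\{1,\dots,\ell\}$ without loops and with all degrees equal to $2$, that is, a disjoint union of cycles of lengths $L\ge2$.

The sum over $k_1,\dots,k_\ell$ factorizes over the cycles. A cycle of length $L$ contributes the product of its $L$ factors $N_i^{-1/2}$, times the trace of a product of $L$ blocks $\E[X^j_p(X^{j'}_q)^*]$. The absolute value of a trace is at most the dimension times the operator norm. By $(i)$, the contribution is therefore
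$$
O(\nu^{1-L/2}).
$$
Hence the matchings with a cycle of length $L\ge3$ contribute $O(\nu^{-1/2})$ in total. Any other matching consists of a partition $\pi$ into pairs and, for each $\{i,i'\}\in\pi$, one of the two ways of joining $Y_i,Y'_i$ to $Y_{i'},Y'_{i'}$. By the case $\ell=2$ of the expansion, these two ways add up to $\E[T_iT_{i'}]$. This proves \eqref{e:wick}.

\medskip
For $(iii)$, the case $\ell=2$ expresses $\E[T^j_{pq}T^{j'}_{p'q'}]$ as the sum of
$$
\frac1{\sqrt{n_jn_{j'}}}\tr\Big(\E\big[X^j_p(X^{j'}_{p'})^*\big]\,\E\big[X^j_q(X^{j'}_{q'})^*\big]^*\Big)
$$
and the same term with $p',q'$ exchanged. Insert \eqref{e:blocks}, and bound the traces of the error terms as above. Since $\tr\big(R^{jj'}_{pp'}(R^{jj'}_{qq'})^*\big)=\sqrt{n_jn_{j'}}\,P^{jj'}_n(pp',qq')$, we get \eqref{e:covT}.

To find the limit of $P^{jj'}_n$, suppose by symmetry that $j\le j'$, and put $b=2^{j'-j}$. All lags $2^jk-2^{j'}k'$ belong to $2^j\Z$, and the lag equals $2^jl$ exactly when $k=l+bk'$. As $n_j\ge bn_{j'}$, the number of such pairs $(k,k')$ lies between $n_{j'}-|l|$ and $n_{j'}$. Divided by $\sqrt{n_jn_{j'}}$, this number is at most $1$ and tends to $b^{-1/2}$. By $(i)$, $\Phi^{jj'}_{pp'}\Phi^{jj'}_{qq'}\in\ell^1(\Z)$, so dominated convergence gives $P^{jj'}_n\to P^{jj'}$.

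\medskip
Finally, by $(iii)$ the covariance matrix of the vector in $(iv)$ tends to $G$, which is thus positive semidefinite. By $(ii)$ and Isserlis' formula, all its mixed moments tend to those of $\mathcal N(0,G)$. The method of moments gives $(iv)$. \hfill$\Box$

\section{Section \ref{s:estim}}\label{a:estim}

\noindent{\sc Proof of Theorem~\ref{t:main}}: We have $S^j_{pq}=a^{\alpha_{pq}+\delta_{pq}}\langle X^j_p,X^j_q\rangle/n_j$. Taking the trace in \eqref{e:blocks} with $j=j'$ gives
\begin{equation}\label{e:U}
\E S^j_{pq}=a^{\alpha_{pq}}\big(\Phi^{jj}_{pq}(0)+O(a^{-\varpi})\big),\qquad
U^j_{pq}:=\frac{S^j_{pq}}{\E S^j_{pq}}-1=\frac{a^{\delta_{pq}}}{\sqrt{n_j}}\,\frac{T^j_{pq}}{\Phi^{jj}_{pq}(0)+O(a^{-\varpi})} .
\end{equation}
In particular, $S^j_{pq}$ is a nonzero polynomial in independent Gaussian variables, so it is almost surely nonzero. By \eqref{e:Phi0} and the two constraints on the weights,
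$$
\widehat\alpha_{pq}-\alpha_{pq}=\sum_jw_j\log_2|1+U^j_{pq}|+O(a^{-\varpi}).
$$
By Proposition~\ref{p:main}$(iv)$, $U^j_{pq}=O_P(\eps_{pq})$, and so $\ln|1+U^j_{pq}|=U^j_{pq}+O_P(\eps_{pq}^2)$. Also, $a^{-\varpi}/\eps_{pq}\le\sqrt\nu\,a^{-\varpi}\to0$. Therefore
$$
\frac{\widehat\alpha_{pq}-\alpha_{pq}}{\eps_{pq}}=(\log_2e)\sum_j2^{j/2}w_j\frac{T^j_{pq}}{\Phi^{jj}_{pq}(0)}+o_P(1).
$$
Since $1/\eps_{pq}=\sqrt n/a^{\delta_{pq}+1/2}$, Proposition~\ref{p:main}$(iv)$ yields \eqref{e:main}. \hfill$\Box$

\section{Section \ref{s:CI}}\label{a:CI}

We expand the logarithm in $L^2$, as is done for nonnegative quadratic forms in \cite[Appendix~B]{MRT07}. The next lemma controls the singularity at zero for forms of any signature. The small ball bound in its proof is a weak case of the Carbery--Wright inequality \cite{CW}, which we derive directly by the usual Fourier smoothing argument. Below, $\|\cdot\|_s$ is the norm of $L^s(\PP)$.

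\begin{lemma}\label{l:log}
Let $W$ be a quadratic form in a centered Gaussian vector, with $\E W=1$ and $\Var W\le1$. Then $\big\|\ln|W|\big\|_4$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
In law, $W=\sum_k\lambda_kZ_k^2$ with independent standard normal $Z_k$, and $\sigma^2:=\Var W=2\sum_k\lambda_k^2>0$. Hence
$$
|\E e^{isW}|=\prod_k(1+4s^2\lambda_k^2)^{-1/4}\le(1+2s^2\sigma^2)^{-1/4}\le|s\sigma|^{-1/2}.
$$
Let $0<t\le1/2$, and let $Z$ be standard normal and independent of $W$. Then
$$
\PP(|W|\le t)\le e^{1/2}\,\E e^{-W^2/(2t^2)}=e^{1/2}\,\E e^{iZW/t}\le e^{1/2}\,\E|Z|^{-1/2}\,(t/\sigma)^{1/2}.
$$
Chebyshev's inequality also gives $\PP(|W|\le t)\le4\sigma^2$. Multiplying this by the fourth power of the previous bound eliminates $\sigma$, and shows that $\PP(|W|\le t)\le Ct^{2/5}$. In addition, $\PP(|W|\ge1/t)\le t^2\,\E W^2\le2t^2$. So both tails of $\ln|W|$ decay exponentially, with absolute constants.
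\end{proof}

\noindent{\sc Proof of Theorem~\ref{t:cov}}: Write $S,W,U$ for $S^j_{pq},W^j_{pq},U^j_{pq}$, so that $W=1+U$. Use primes for the corresponding variables with indices $j',p',q'$. By \eqref{e:U}, $U$ and $U'$ are deterministic $O(\eps)$ multiples of $T^j_{pq}$ and $T^{j'}_{p'q'}$. Parts $(iv)$ and $(ii)$ of Proposition~\ref{p:main} give, for each fixed $s\ge1$,
\begin{equation}\label{e:momU}
\|U\|_s+\|U'\|_s=O(\eps),\qquad |\E[U^2U']|+|\E[UU'^2]|=O(\eps^3\nu^{-1/2})=O(\eps^4).
\end{equation}
For every real $x\ne-1$,
$$
\big|\ln|1+x|-x+x^2/2\big|\le8|x|^3\big(1+\big|\ln|1+x|\big|\big).
$$
This follows from Taylor's formula if $|x|\le1/2$, and from the triangle inequality otherwise. By the Cauchy--Schwarz inequality and Lemma~\ref{l:log}, we can thus write
\begin{equation}\label{e:taylor}
\ln|S|=\ln|\E S|+U-\tfrac12U^2+V,\qquad \|V\|_2\le8\|U\|_{12}^3\big(1+\big\|\ln|W|\big\|_4\big)=O(\eps^3),
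\end{equation}
and likewise for $S'$. Expanding the covariance and using \eqref{e:momU}, we find
$$
\Cov\big[\ln|S|,\ln|S'|\big]=\E[UU']-\tfrac12\E[U^2U']-\tfrac12\E[UU'^2]+O(\eps^4)=\E[UU']+O(\eps^4).
$$
By \eqref{e:U}, this is statement $(i)$.

For $(ii)$, note that $|W|\le r$ implies $|U|\ge1/2$. Lemma~\ref{l:log} and \eqref{e:U} give $\|\ln|S|\|_4\le C(1+\ln a)$. By Markov's inequality for the moment of order $4(K+3)$,
$$
\big\|\ln|S|\,1_{\{|W|\le r\}}\big\|_2\le\big\|\ln|S|\big\|_4\,\PP(|U|\ge1/2)^{1/4}\le C(1+\ln a)\,\eps^{K+3}=O(\eps^3),
$$
where the last step is \eqref{e:proviso}. The truncation can therefore be absorbed into the remainder $V$ of \eqref{e:taylor}, uniformly in $r$. The same holds for $S'$, and the computation of the covariance is unchanged. \hfill$\Box$

\end{document}
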